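\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Top}{\mathsf{Top}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\cf}{cf}

\begin{document}

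\title[Embeddability on uncountable structures]{A short proof that embeddability on uncountable structures is strongly invariantly universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderoni, Mildenberger and Motto Ros proved that if $\kappa^{<\kappa}=\kappa>\omega$, then every analytic quasi-order on $\pre{\kappa}{2}$ is classwise Borel isomorphic to embeddability on the $\kappa$-sized models of an $\cL_{\kappa^+\kappa}$-sentence. We give a short, self-contained proof, which needs no normal form for analytic quasi-orders and no form of K\"onig's lemma. The sentence can be taken in $\cL_{\kappa^+\omega}$, and its models can be taken to be graphs or set-theoretical trees. The latter case answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Borel reducibility measures how hard it is to classify a collection of structures. For countable structures up to bi-embeddability the problem is as hard as it can be: Louveau and Rosendal~\cite{LR} showed that embeddability of countable graphs is a complete analytic quasi-order. Friedman and Motto Ros~\cite{FMR} then realized every analytic quasi-order as embeddability on the countable models of an $\cL_{\omega_1\omega}$-sentence.

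Structures of uncountable size $\kappa$ are coded by points of the generalized Cantor space $\pre{\kappa}{2}$, and the same questions make sense for them. Motto Ros~\cite{MR} extended both theorems to weakly compact $\kappa$, and Calderoni, Mildenberger and Motto Ros~\cite{CMMR} removed the large cardinal hypothesis. Related work treats $\kappa$-Souslin quasi-orders on the reals~\cite{AMR} and, under $V=L$, embeddability of dense linear orders~\cite{HKM}. Our purpose is to give a simple proof of the result of~\cite{CMMR}.

\begin{maintheorem}[\cite{CMMR}]
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. Then embeddability on structures of size $\kappa$ is \emph{strongly invariantly universal}: each analytic quasi-order $R$ on $\pre{\kappa}{2}$ is classwise Borel isomorphic to embeddability on the $\kappa$-sized models of some $\cL_{\kappa^+\kappa}$-sentence $\varphi$.
\end{maintheorem}

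In~\cite{CMMR} the models of $\varphi$ can be taken to be graphs or generalized trees, the latter being ill-founded. We obtain graphs or well-founded trees, which answers~\cite[Question~8.4]{CMMR}, and our sentence belongs to $\cL_{\kappa^+\omega}$.

The overall plan comes from~\cite{LR,FMR,MR,CMMR}. One assigns to each $y\in\pre{\kappa}{2}$ a tree of approximations to the $R$-predecessors of $y$, attaches labels to its nodes by means of stems, and axiomatizes the resulting structures. Three changes remove most of the work.
\begin{itemize}[leftmargin=2pc]
\item \emph{Witnesses are listed instead of composed.} The normal form of~\cite{LR} closes a tree for $R$ under finite compositions of witnesses, and forgets the intermediate points. These must later be recovered, by K\"onig's lemma in~\cite{LR}, by the tree property in~\cite{MR}, and by a finiteness analysis and a theorem of Kurepa in~\cite[Lemma~3.2]{CMMR}. We keep the intermediate points in the nodes, so that they are recovered by taking a union (Section~\ref{sec:paths}).
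\item \emph{There is one kind of label.} Our stems are well-orders of type $\kappa$. Embeddings cannot lower heights, so they send labels into labels. One family of labels then replaces the three families of~\cite[Section~4]{CMMR} (Sections~\ref{sec:labels} and~\ref{sec:completeness}).
\item \emph{Nodes receive names that do not obstruct embeddings.} In~\cite{FMR,MR,CMMR} a node $s$ carries a gadget coding a number $\#s$, and embeddings must not decrease these numbers. Arranging this is the purpose of~\cite[Proposition~3.1]{CMMR}. We use gadgets which all embed into each other, so any numbering will do. Placing one at every node makes every point definable, and the sentence $\varphi$ then takes three lines (Section~\ref{sec:universality}).
\end{itemize}

The labels themselves are classical: coding stationary sets by ladders goes back at least to Baumgartner~\cite{Bau} and Shelah~\cite[Chapter~VIII]{She}. We include the short argument. Apart from elementary facts about closed unbounded sets, the proof of the Main Theorem quotes only the splitting theorem for stationary sets.

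\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular $\kappa$ is regular. By Solovay's theorem~\cite[Theorem~8.10]{Jech}, every stationary subset of $\kappa$ is the union of $\kappa$ pairwise disjoint stationary sets.

\subsection{Spaces and structures}
The topology of $\pre{\kappa}{2}$ has as a basis the $\kappa$ sets $\bN_u=\{x\mid u\subseteq x\}$, for $u\in\pre{<\kappa}{2}$. The \emph{Borel} sets are generated from the open sets by complements and unions of size at most $\kappa$. A map is Borel if preimages of open sets are Borel.

Let $\cL$ be the language with one binary relation symbol. An \emph{embedding} is an isomorphism onto a substructure, and $X\sqsubseteq Y$ means that $X$ embeds into $Y$. The $\cL$-structures with domain $\kappa$ form the space $\Mod^\kappa_\cL=\pre{\kappa\times\kappa}{2}$, whose basic open sets prescribe the relation on $\gamma\times\gamma$ for some $\gamma<\kappa$. The logic $\cL_{\kappa^+\omega}\subseteq\cL_{\kappa^+\kappa}$ allows conjunctions and disjunctions of size at most $\kappa$, and finite blocks of quantifiers. If $\varphi$ is a sentence of this logic, then the set $\Mod^\kappa_\varphi$ of its models with domain $\kappa$ is Borel, by induction on formulas.

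\subsection{Analytic quasi-orders}
A relation $R$ on $\pre{\kappa}{2}$ is \emph{analytic} if there is a set $T\subseteq\bigcup_{\alpha<\kappa}(\pre{\alpha}{2}\times\pre{\alpha}{2}\times\pre{\alpha}{\kappa})$, closed under simultaneous restriction, such that
\begin{equation}\label{eq:T}
x\mathrel{R}y\iff\exists\xi\in\pre{\kappa}{\kappa}\ \forall\alpha<\kappa\ (x\rest\alpha,y\rest\alpha,\xi\rest\alpha)\in T.
\end{equation}
Such a $\xi$ is a \emph{witness} for $x\mathrel{R}y$. Two quasi-orders $R$ and $S$ are \emph{classwise Borel isomorphic}, written $R\simeq_B S$, if some isomorphism between their quotient partial orders is, together with its inverse, induced by a Borel map. Up to $\simeq_B$, nothing is gained by allowing other standard Borel $\kappa$-spaces in place of $\pre{\kappa}{2}$~\cite[Lemma~6.8]{MR}.

\subsection{Trees}
By a \emph{tree} we always mean a set-theoretical tree: a partial order $\preceq$ in which the strict predecessors of each point $a$ are well-ordered. Their order type is the \emph{height} $\hgt(a)$. As in~\cite{CMMR}, a tree may have several minimal points. Two points with a common upper bound are comparable, and every embedding $e$ between trees satisfies $\hgt(e(a))\geq\hgt(a)$.

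Let $A$ be a tree, and let $B_a$ be a tree for each $a\in A$. To \emph{attach} each $B_a$ to $a$, take the disjoint union of $A$ and of copies of the $B_a$, keep the given orders, and put $c\in A$ below all points of the copy of $B_a$ whenever $c\preceq a$. No other relations are added. The result is a tree in which $A$ is downward closed and each attached copy is upward closed. The following is immediate from the definition.

\begin{fact}\label{fact:attach}
Suppose that trees $B_a$ are attached to the points of $A$, and trees $B'_{a'}$ to the points of $A'$. If $e\colon A\to A'$ is an embedding and $B_a\sqsubseteq B'_{e(a)}$ for all $a\in A$, then $e$ extends to an embedding between the enlarged trees.
\end{fact}

\section{The tree of paths}\label{sec:paths}

Fix an analytic quasi-order $R$ on $\pre{\kappa}{2}$ and a set $T$ as in~\eqref{eq:T}. In the manner of the Cayley and Yoneda representations, we represent $y$ by the witnessed finite $R$-chains that end at $y$.

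\begin{definition}
A \emph{path of level $\alpha<\kappa$} is a finite sequence
\[
p=(u_0,s_1,u_1,\dots,s_n,u_n),\qquad n\geq0,\quad u_i\in\pre{\alpha}{2},\quad s_i\in\pre{\alpha}{\kappa},
\]
such that $(u_{i-1},u_i,s_i)\in T$ for $1\leq i\leq n$. Its \emph{source} is $\src(p)=u_0$ and its \emph{target} is $\tgt(p)=u_n$. For $\beta\leq\alpha$, let $p\rest\beta$ be the path obtained by restricting every entry of $p$ to $\beta$. Let $P$ be the set of all paths, where $p'\preceq p$ means that $p'$ is a restriction of $p$. For $y\in\pre{\kappa}{2}$ let
\[
P_y=\{p\in P\mid\tgt(p)\subseteq y\}.
\]
\end{definition}

Thus $P$ is a tree of size $\kappa$, the height of a path is its level, and each $P_y$ is downward closed. Every $u\in\pre{<\kappa}{2}$ is both the source and the target of the \emph{trivial path} $(u)$.

\begin{lemma}\label{lem:paths}
Let $x,y\in\pre{\kappa}{2}$.
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
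\item\label{it:forth} If $x\mathrel{R}y$, then there is an embedding $P_x\to P_y$ which preserves sources.
\item\label{it:back} If there are pairwise comparable $p_\alpha\in P_y$ with $\src(p_\alpha)=x\rest\alpha$, for all $\alpha<\kappa$, then $x\mathrel{R}y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:forth} Let $\xi$ be a witness for $x\mathrel{R}y$. A path $p\in P_x$ of level $\alpha$ ends with $x\rest\alpha$, so appending the two entries $\xi\rest\alpha$ and $y\rest\alpha$ gives a path in $P_y$ with the same source and level. This map is injective and commutes with restrictions, hence it is an embedding.

\ref{it:back} For $\alpha<\beta$ we have $p_\alpha=p_\beta\rest\alpha$. In particular all the $p_\alpha$ have the same number of entries. Their entrywise union is a sequence $(x_0,\xi_1,x_1,\dots,\xi_n,x_n)$ in which $x_0=x$, $x_n=y$, and $\xi_i$ is a witness for $x_{i-1}\mathrel{R}x_i$. Since $R$ is reflexive and transitive, $x\mathrel{R}y$.
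\end{proof}

\section{Labels}\label{sec:labels}

To record sources we need $\kappa$ trees none of which embeds into another. Choose pairwise disjoint stationary sets $S_u\subseteq\{\delta<\kappa\mid\cf(\delta)=\omega\}$, for $u\in\pre{<\kappa}{2}$. For each $\delta<\kappa$ of cofinality $\omega$ choose a cofinal map $\eta_\delta\colon\omega\to\delta$. The \emph{label} coding $u$ is
\[
L_u=\pre{<\omega}{\kappa}\cup\{\eta_\delta\mid\delta\in S_u\},
\]
ordered by inclusion. It is a tree of size $\kappa$ with a least point.

\begin{lemma}\label{lem:labels}
If $L_u\sqsubseteq L_{u'}$, then $u=u'$.
\end{lemma}

\begin{proof}
Let $e\colon L_u\to L_{u'}$ be an embedding. The finite sequences are the non-maximal points, so $e$ maps $\pre{<\omega}{\kappa}$ injectively into itself. As $\kappa$ is regular and uncountable, closing under $e$ and $e^{-1}$ shows that
\[
C=\{\gamma<\kappa\mid\forall s\in\pre{<\omega}{\kappa}\ (s\in\pre{<\omega}{\gamma}\iff e(s)\in\pre{<\omega}{\gamma})\}
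\]
is closed and unbounded. Pick $\delta\in S_u$ which is a limit point of $C$. Since $\eta_\delta$ has height $\omega$, we have $e(\eta_\delta)=\eta_{\delta'}$ for some $\delta'\in S_{u'}$, and $\eta_{\delta'}=\bigcup_{n<\omega}e(\eta_\delta\rest n)$. Hence for all $\gamma\in C$,
\[
\delta\leq\gamma\iff\eta_\delta\in\pre{\omega}{\gamma}\iff\eta_{\delta'}\in\pre{\omega}{\gamma}\iff\delta'\leq\gamma.
\]
Taking $\gamma=\delta$ gives $\delta'\leq\delta$, and letting $\gamma$ range over $C\cap\delta$ gives $\delta'\geq\delta$. So $\delta\in S_u\cap S_{u'}$, and $u=u'$.
\end{proof}

\section{Completeness}\label{sec:completeness}

Let $\kappa+L_u$ be the tree consisting of a chain of order type $\kappa$, the \emph{stem}, with $L_u$ placed above the whole chain.

\begin{definition}
The tree $Q$ is obtained from $P$ by attaching $\kappa+L_{\src(p)}$ to each $p\in P$. This copy of $L_{\src(p)}$ is \emph{the label of $p$}. The subtree $Q_y$ consists of $P_y$ together with the stems and labels of its points.
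\end{definition}

Each $Q_y$ is downward closed in $Q$. Points of $P$ and of the stems have height less than $\kappa$. So \emph{a point lies in a label if and only if its height is at least $\kappa$}.

\begin{theorem}\label{thm:complete}
For all $x,y\in\pre{\kappa}{2}$, we have $x\mathrel{R}y$ if and only if $Q_x\sqsubseteq Q_y$.
\end{theorem}

\begin{proof}
If $x\mathrel{R}y$, then $Q_x\sqsubseteq Q_y$ by Lemma~\ref{lem:paths}\ref{it:forth} and Fact~\ref{fact:attach}.

Conversely, let $e\colon Q_x\to Q_y$ be an embedding. For $\alpha<\kappa$, let $t_\alpha\in P_x$ be the trivial path $(x\rest\alpha)$, and let $r_\alpha$ be the least point of its label. Then $e(r_\alpha)$ has height at least $\kappa$, so it lies in the label of some $p_\alpha\in P_y$. Labels are upward closed, so $e$ maps the whole label of $t_\alpha$ into the label of $p_\alpha$. By Lemma~\ref{lem:labels}, $\src(p_\alpha)=x\rest\alpha$.

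The points $p_\alpha$ and $e(t_\alpha)$ are comparable, since both lie below $e(r_\alpha)$. Moreover $\hgt(p_\alpha)=\alpha\leq\hgt(e(t_\alpha))$, so $p_\alpha\preceq e(t_\alpha)$. If $\alpha<\beta$, then $t_\alpha\preceq t_\beta$, so $p_\alpha$ and $p_\beta$ both lie below $e(t_\beta)$ and are comparable. Now Lemma~\ref{lem:paths}\ref{it:back} gives $x\mathrel{R}y$.
\end{proof}

\section{Strongly invariant universality}\label{sec:universality}

We now make every point definable without changing the embeddability relation. For $\gamma<\kappa$, the \emph{tag} $K_\gamma$ consists of one chain of order type $\beta+1$ for each $\beta$ with $\gamma\leq\beta<\kappa$. Formally,
\[
K_\gamma=\{(\beta,\nu)\mid\gamma\leq\beta<\kappa,\ \nu\leq\beta\},
\]
where $(\beta,\nu)\preceq(\beta',\nu')$ if and only if $\beta=\beta'$ and $\nu\leq\nu'$. The shortest of these chains determines $\gamma$. On the other hand $K_\gamma\sqsubseteq K_{\gamma'}$ for all $\gamma,\gamma'<\kappa$, by the map $(\beta,\nu)\mapsto(\gamma'+\beta,\nu)$.

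\begin{definition}
Fix any injection $\#\colon Q\to\kappa$. The tree $U$ is obtained from $Q$ by attaching $K_{\#q}$ to each $q\in Q$. We write $(q,\beta,\nu)$ for the point $(\beta,\nu)$ in the tag of $q$. The subtree $U_y$ consists of $Q_y$ together with the tags of its points.
\end{definition}

Extend $\tgt$ from $P$ to $Q$ and then to $U$, by giving each attached point the target of the point to which it is attached. Then $|U|=\kappa$, the map $\tgt\colon U\to\pre{<\kappa}{2}$ is onto, and
\begin{equation}\label{eq:Uy}
U_y=\{a\in U\mid\tgt(a)\subseteq y\}.
\end{equation}

\begin{lemma}\label{lem:tags}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item\label{it:red} For all $x,y\in\pre{\kappa}{2}$, we have $x\mathrel{R}y$ if and only if $U_x\sqsubseteq U_y$.
\item\label{it:def} There are $\cL_{\kappa^+\omega}$-formulas $\theta_a(v)$, for $a\in U$, such that for all $y\in\pre{\kappa}{2}$ and $b\in U_y$ we have $U_y\models\theta_a[b]$ if and only if $b=a$.
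\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Br(v)$ be the existential formula saying that there are two incomparable points above $v$. In $U_y$ it defines $Q_y$.

\ref{it:red} Embeddings preserve $\Br$, so every embedding $U_x\to U_y$ restricts to an embedding $Q_x\to Q_y$. Conversely, every embedding $Q_x\to Q_y$ extends to an embedding $U_x\to U_y$ by Fact~\ref{fact:attach}. Now apply Theorem~\ref{thm:complete}.

\ref{it:def} By recursion on $\nu<\kappa$, let $\Pos_\nu(v)$ be the formula
\[
\neg\Br(v)\wedge\bigwedge_{\mu<\nu}\neg\Pos_\mu(v)\wedge\forall w\Big((w\prec v\wedge\neg\Br(w))\to\bigvee_{\mu<\nu}\Pos_\mu(w)\Big).
\]
By induction, it defines in $U_y$ the set of points of the form $(q,\beta,\nu)$: the second conjunct says that the last coordinate is at least $\nu$, and the third that it is at most $\nu$. Let $\Top_\beta(v,z)$ be the formula
\[
\Br(v)\wedge v\prec z\wedge\Pos_\beta(z)\wedge\neg\exists w\,(z\prec w)\wedge\neg\exists w\,(v\prec w\prec z\wedge\Br(w)).
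\]
It holds in $U_y$ exactly of the pairs $(q,(q,\beta,\beta))$ with $q\in Q_y$ and $\#q\leq\beta$. Since $\#$ is injective, the following formulas are as required:
\begin{align*}
\theta_q(v)&:\quad\exists z\,\Top_{\#q}(v,z)\wedge\bigwedge_{\beta<\#q}\neg\exists z\,\Top_\beta(v,z),\\
\theta_{(q,\beta,\nu)}(v)&:\quad\Pos_\nu(v)\wedge\exists w\,\exists z\,\big(\theta_q(w)\wedge\Top_\beta(w,z)\wedge v\preceq z\big).\qedhere
\end{align*}
\end{proof}

The axiomatization uses nothing else about $U$. We state it in general, so that it also applies to graphs.

\begin{proposition}\label{prop:axiom}
Let $V$ be an $\cL$-structure of size $\kappa$ and let $\tgt\colon V\to\pre{<\kappa}{2}$ be onto. For $y\in\pre{\kappa}{2}$ let $V_y$ be the substructure on $\{a\in V\mid\tgt(a)\subseteq y\}$. Suppose that $\theta_a(v)$, for $a\in V$, are $\cL_{\kappa^+\omega}$-formulas such that $V_y\models\theta_a[b]\iff b=a$ for all $y$ and all $b\in V_y$. Then there are
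\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item an $\cL_{\kappa^+\omega}$-sentence $\varphi$ whose models are, up to isomorphism, exactly the $V_y$;
\item a Borel map $h\colon\Mod^\kappa_\varphi\to\pre{\kappa}{2}$ with $X\cong V_{h(X)}$ for all $X$;
\item a continuous map $f\colon\pre{\kappa}{2}\to\Mod^\kappa_\varphi$ with $f(y)\cong V_y$ for all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a,b\in V$, let $\tau_{a,b}(v,w)$ be the conjunction of the atomic and negated atomic formulas, including those for equality, that hold of $(a,b)$ in $V$. Write $u\perp u'$ if neither of the sequences $u,u'$ extends the other. For $u\in\pre{<\kappa}{2}$, let $\psi_u$ be the sentence
\[
\bigwedge_{\tgt(a)\subseteq u}\exists v\,\theta_a(v)\ \wedge\bigwedge_{\tgt(a)\perp u}\neg\exists v\,\theta_a(v).
\]
Let $\varphi$ be the conjunction of
\begin{gather}
\forall v\bigvee_{a\in V}\theta_a(v),\tag{$\Phi_1$}\label{ax1}\\
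\bigwedge_{a,b\in V}\forall v\,\forall w\,\big((\theta_a(v)\wedge\theta_b(w))\to\tau_{a,b}(v,w)\big),\tag{$\Phi_2$}\label{ax2}\\
\bigwedge_{\alpha<\kappa}\ \bigvee_{u\in\pre{\alpha}{2}}\psi_u.\tag{$\Phi_3$}\label{ax3}
\end{gather}
Each $V_y$ satisfies $\varphi$, with $u=y\rest\alpha$ in~\eqref{ax3}.

Conversely, let $X\models\varphi$. If $u\perp u'$, then $\psi_u$ and $\psi_{u'}$ contradict each other, as one sees from any $a$ with $\tgt(a)=u$. So by~\eqref{ax3} there is a unique $y\in\pre{\kappa}{2}$ such that $X\models\psi_u$ exactly when $u\subseteq y$. Put $h(X)=y$. By the definition of the $\psi_u$, the formula $\theta_a$ is realized in $X$ if and only if $a\in V_y$. Its realization is unique, by~\eqref{ax2} with $b=a$. The map sending $a\in V_y$ to this realization is an embedding by~\eqref{ax2}, and it is onto $X$ by~\eqref{ax1}. This proves~(a). It also proves~(b), because $h^{-1}(\bN_u)=\Mod^\kappa_{\varphi\wedge\psi_u}$ is Borel for every $u$.

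For~(c), well-order $V$ in type $\kappa$. Each $V_y$ has size $\kappa$ because $\tgt$ is onto. Let $f(y)$ be the copy of $V_y$ on $\kappa$ given by its increasing enumeration. Fix $y$ and $\gamma<\kappa$. By regularity, the first $\gamma$ points of $V_y$ lie in a proper initial segment $I$ of $V$, and the targets of the points of $I$ all have length less than some $\alpha<\kappa$. If $y'\rest\alpha=y\rest\alpha$, then $V_{y'}\cap I=V_y\cap I$, so $f(y')$ and $f(y)$ agree on $\gamma\times\gamma$. Hence $f$ is continuous.
\end{proof}

The Main Theorem is contained in the next statement.

\begin{theorem}\label{thm:main}
Let $\kappa^{<\kappa}=\kappa>\omega$. For every analytic quasi-order $R$ on $\pre{\kappa}{2}$ there is an $\cL_{\kappa^+\omega}$-sentence $\varphi$, whose models are all set-theoretical trees, such that $R\simeq_B{\sqsubseteq}\rest\Mod^\kappa_\varphi$. If $R$ is an equivalence relation, then it is also classwise Borel isomorphic to bi-embeddability on $\Mod^\kappa_\varphi$.
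\end{theorem}

\begin{proof}
By~\eqref{eq:Uy} and Lemma~\ref{lem:tags}\ref{it:def}, Proposition~\ref{prop:axiom} applies to $V=U$ and gives $\varphi$, $h$ and $f$. By Lemma~\ref{lem:tags}\ref{it:red} we have $x\mathrel{R}y\iff f(x)\sqsubseteq f(y)$, so $f$ induces an embedding between the quotient orders. Since $f(h(X))\cong X$ for every $X\in\Mod^\kappa_\varphi$, this embedding is onto and its inverse is induced by $h$. Both $f$ and $h$ are Borel. Finally, if $R$ is symmetric, then so is $\sqsubseteq$ on $\Mod^\kappa_\varphi$, where it therefore coincides with bi-embeddability.
\end{proof}

\begin{corollary}\label{cor:graphs}
Theorem~\ref{thm:main} also holds with graphs in place of trees.
\end{corollary}

\begin{proof}
For a tree $A$, let $G(A)$ be the following graph on $A\times2$. The \emph{lower layer} $A\times\{0\}$ is a clique, the \emph{upper layer} $A\times\{1\}$ contains no edges, and $(a,0)$ is adjacent to $(b,1)$ if and only if $a\preceq b$. Put $\tgt(a,i)=\tgt(a)$ on $V=G(U)$, so that $V_y=G(U_y)$. It suffices to check both parts of Lemma~\ref{lem:tags} for these graphs, since the proof of Theorem~\ref{thm:main} then applies unchanged.

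The tree $U_y$ has no greatest point, so for each $a\in U_y$ there is $b\in U_y$ with $b\not\preceq a$. Then $(a,1)$ and $(b,0)$ are non-adjacent neighbors of $(a,0)$. The neighbors of an upper vertex form a clique. Hence the lower vertices are exactly those with two distinct non-adjacent neighbors, and the upper vertices are exactly those which are distinct from and non-adjacent to some lower vertex. Both layers are therefore existentially definable, uniformly in $y$.

\ref{it:red} Clearly $U_x\sqsubseteq U_y$ implies $G(U_x)\sqsubseteq G(U_y)$. Conversely, an embedding $G(U_x)\to G(U_y)$ preserves the layers. So it is given by injections $e_0,e_1\colon U_x\to U_y$ with $a\preceq b\iff e_0(a)\preceq e_1(b)$. As $e_0(b)\preceq e_1(b)$, the relation $e_0(a)\preceq e_0(b)$ implies $a\preceq b$. If $a\prec b$, then $e_0(a)$ and $e_0(b)$ are comparable, since both lie below $e_1(b)$. We cannot have $e_0(b)\preceq e_0(a)$, which would give $b\preceq a$, so $e_0(a)\prec e_0(b)$. Thus $e_0$ embeds $U_x$ into $U_y$.

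\ref{it:def} The tree order is definable on the lower layer: $a\preceq b$ if and only if every upper neighbor of $(b,0)$ is a neighbor of $(a,0)$. Relativizing $\theta_a$ to the lower layer with this order gives a formula $\theta_{(a,0)}$. Let $\theta_{(a,1)}(v)$ say that $v$ is an upper vertex whose $\preceq$-greatest neighbor satisfies $\theta_{(a,0)}$.
\end{proof}

\section{Further remarks and open problems}

In~\cite[Sections~7 and~8]{CMMR}, results on groups, metric spaces and Banach spaces are deduced from the case of graphs by separate arguments. Corollary~\ref{cor:graphs} supplies the input to those arguments, which we do not reprove.

The complexity of embeddability on set-theoretical trees of size $\kappa$ is asked for in~\cite[Question~8.4]{CMMR}. The authors expected an answer for embeddings that are continuous at limit levels, and an untypeset note in their arXiv source proposes labels built from stationary sets for that purpose. By Theorem~\ref{thm:main}, ordinary embeddability on these trees is already complete and strongly invariantly universal.

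The trees $U_y$ have height $\kappa+\kappa$, and the proof of Theorem~\ref{thm:complete} uses the levels from $\kappa$ on to locate the labels. Our argument therefore does not settle~\cite[Question~8.3]{CMMR}, which concerns combinatorial trees and trees of countable height. It also leaves the following intermediate case.

\begin{question}
Let $\kappa^{<\kappa}=\kappa>\omega$. Must embeddability on set-theoretical trees of size $\kappa$ and height at most $\kappa$ be a complete analytic quasi-order?
\end{question}

\end{document}
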